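\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\title{Dehn fillings of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
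\maketitle

\begin{abstract}
We prove a Dehn filling theorem, with the Cohen--Lyndon description of the kernel, for free pro-$p$ groups, free pro-$p$ products and their malnormal splittings. As a consequence, raising the relators of any finite pro-$p$ presentation to large powers of $p$ gives a coherent group of virtual cohomological dimension at most $2$.
\end{abstract}

\section{Introduction}

In 2007 Osin \cite{Os} and, independently, Groves and Manning \cite{GM} proved the Dehn filling theorem for relatively hyperbolic groups. It says that killing sufficiently deep normal subgroups $N_i$ of the peripheral subgroups $S_i$ causes no unexpected collapse: the groups $S_i/N_i$ embed in the quotient. Sun \cite{Su} showed that the kernel is a free product of conjugates of the $N_i$, as in the theorem of Cohen and Lyndon \cite{CL}, and Petrosyan and Sun \cite{PS} computed the cohomology of the quotient. Fillings are now a basic tool for groups built from malnormal splittings (see \cite{AGM}).

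Our purpose is to prove a Dehn filling theorem for pro-$p$ groups. The pro-$p$ study of cyclic splittings and JSJ decompositions \cite{BZ,Za}, modelled on \cite{RS}, leads to the subgroups that one wants to fill: Berdugo and Zalesskii \cite{BZ} showed that hyperbolic-hyperbolic pairs of $\Z_p$-splittings produce malnormal edge groups. As far as we know, however, no filling theorem was available even for a general procyclic subgroup of a free pro-$p$ group. The abstract proofs rest on normal forms and diagrams, which pro-$p$ groups lack. The classical pro-$p$ method \cite{La,Gi,La2} reads the cohomology of a quotient off the initial forms of the relators, and so needs a hypothesis on these forms. We make no such hypothesis.

A finite family $\cS=\{S_i\}$ of subgroups of $G$ is \emph{malnormal} if $S_i\cap gS_jg^{-1}=1$ unless $i=j$ and $g\in S_i$.

\begin{definition}\label{def}
The family $\cS$ has the \emph{Dehn filling property} if there are open subgroups $S_i^0\le S_i$ for which the following holds. Let $N_i\le S_i^0$ be normal subgroups of the $S_i$, and let $K$ be the normal closure of their union in $G$. Then
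\begin{enumerate}
\item[(a)] $K\cap S_i=N_i$ for all $i$;
\item[(b)] for any continuous sections $\sigma_i:G/KS_i\to G$, the group $K$ is the free pro-$p$ product
$$K=\coprod_i\ \coprod_{x\in G/KS_i}\sigma_i(x)N_i\sigma_i(x)^{-1}.$$
\end{enumerate}
We call $\bar G=G/K$ a \emph{deep filling} and write $\bar S_i=S_i/N_i$.
\end{definition}

Since $N_i=1$ is allowed, the property passes to subfamilies. Our main result is the following.

\begin{theorem}\label{main}
Let $G=G_1\amalg\dots\amalg G_m\amalg F$ be a finitely generated pro-$p$ group, where $F$ is free pro-$p$ and $m\ge0$. Let $P_1,\dots,P_r$ be a malnormal family of finitely generated subgroups that meet all conjugates of the $G_j$ trivially. Then $\{G_1,\dots,G_m,P_1,\dots,P_r\}$ has the Dehn filling property.
\end{theorem}

In particular, a finite family of finitely generated subgroups of a free pro-$p$ group of finite rank has the Dehn filling property if and only if it is malnormal (Remark \ref{sharp}). Next we pass from free products to splittings.

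\begin{theorem}\label{graphs}
Let $G$ be the fundamental group of a proper finite graph of finitely generated pro-$p$ groups. Suppose that each vertex group has a decomposition $G_v=G_{v,1}\amalg\dots\amalg G_{v,m_v}\amalg F_v$, with $F_v$ free and $m_v\geq 0$, such that the incident edge groups form a malnormal family in $G_v$ and meet the $G_v$-conjugates of the $G_{v,j}$ trivially. (A loop contributes two members.)

Let $P_1,\dots,P_r$, $r\ge0$, be a malnormal family of infinite procyclic subgroups of $G$ that meet all conjugates of the edge groups and of the $G_{v,j}$ trivially. Then the family formed by the $G_{v,j}$, the edge groups and the $P_i$ has the Dehn filling property.
\end{theorem}

This applies, for example, to an amalgam of two free pro-$p$ groups of finite rank over an element that is a $p$-th power in neither. Every Demushkin group of rank at least $4$ is such an amalgam, as one sees from its standard relator \cite{La3}. For the splittings studied in \cite{BZ} we obtain

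\begin{corollary}\label{hh}
Let $G$ be a finitely generated pro-$p$ group with two hyperbolic-hyperbolic $\Z_p$-splittings over malnormal subgroups $C_1$ and $C_2$. Then $\{C_1,C_2\}$ has the Dehn filling property.
\end{corollary}

The homology and the torsion of a deep filling come from the peripheral groups.

\begin{theorem}\label{cons}
Let $\cS$ be the family of Theorem \ref{main} or of Theorem \ref{graphs}. The $S_i^0$ can be chosen so that every deep filling $\bar G$ has the following properties.
\begin{enumerate}
\item[(i)] $H_n(\bar G,M)\cong\bigoplus_iH_n(\bar S_i,M)$ for all $n\ge3$ and all profinite $\F[[\bar G]]$-modules $M$. In particular $\cd\bar G\le\max\{2,\cd\bar S_i\}$.
\item[(ii)] Every non-trivial finite subgroup of $\bar G$ is conjugate into some $\bar S_i$.
\item[(iii)] If all $\bar S_i$ are virtually torsion free, then so is $\bar G$.
\end{enumerate}
\end{theorem}

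For procyclic subgroups of a free pro-$p$ group we can say more. A pro-$p$ group is \emph{coherent} if its finitely generated subgroups are finitely presented.

\begin{theorem}\label{powers}
Let $F$ be a free pro-$p$ group of finite rank. Let $c_1,\dots,c_r\in F$ be elements that are not $p$-th powers and generate pairwise non-conjugate subgroups. There is $k_0$ such that, whenever all $k_i\ge k_0$, the group
$$\bar F=F/K,\qquad K=\langle\langle c_1^{p^{k_1}},\dots,c_r^{p^{k_r}}\rangle\rangle,$$
has the following properties.
\begin{enumerate}
\item[(i)] The image $\bar c_i$ of $c_i$ has order $p^{k_i}$, and $K/[K,K]\cong\bigoplus_i\Z_p[[\bar F/\langle\bar c_i\rangle]]$.
\item[(ii)] Every finite subgroup of $\bar F$ is conjugate into some $\langle\bar c_i\rangle$.
\item[(iii)] $\bar F$ has an open subgroup of cohomological dimension at most $2$ in which every finitely generated subgroup $L$ satisfies $\dim H_2(L,\F)\le d(L)$. In particular $\bar F$ is coherent.
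\end{enumerate}
\end{theorem}

Part (i) is Lyndon's identity theorem for these presentations; they are aspherical in the sense of Mel'nikov \cite{Me}. For coherence of abstract groups with high-power relators see \cite{MW}. Some lower bound on the $k_i$ is necessary, as $\langle x,y\mid x^2,y^2,(xy)^2\rangle$ shows. We give no explicit bound, and we do not settle the question of Serre and Gildenhuys on one-relator pro-$p$ groups with an arbitrary relator (see \cite{Gi}, and \cite{Mi} for a recent account).

The proofs rest on the observation that a single module, with vanishing second relative homology and with a finite action of each $S_i$, controls all deep fillings at once. We call it a test module. In Section \ref{prel} we collect preliminaries, and in Section \ref{test} we explain how a test module is used. Test modules are constructed in Section \ref{free} for free products and in Section \ref{split} for splittings. Section \ref{coh} contains the proof of Theorem \ref{powers}.

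\bigskip
{\bf Conventions.} Groups are pro-$p$ unless called abstract. Subgroups are closed, maps are continuous and generation is topological. Modules are profinite and killed by $p$, except in Theorem \ref{powers}(i). Tensor products of profinite modules are completed; $\otimes$ is taken over $\F$, and $\otimes_G$ and $\Tor^G$ over $\F[[G]]$. The minimal number of generators of $G$ is $d(G)$.

\section{Preliminaries}\label{prel}

\subsection{Pro-$p$ trees}

Our profinite graphs are second countable and have closed edge sets. Such a graph $T$ is a \emph{pro-$p$ tree} if
\begin{equation}\label{tree}
0\longrightarrow\F[[E(T)]]\longrightarrow\F[[V(T)]]\longrightarrow\F\longrightarrow0
\end{equation}
is exact. An element of a group acting on $T$ is \emph{elliptic} if it fixes a vertex, and \emph{hyperbolic} otherwise. We write $\widetilde U$ for the subgroup generated by the elliptic elements of $U$. The following facts are in \cite[Section 3]{RZ} and \cite[Theorem 9.6.1]{Ri}.

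\begin{proposition}\label{facts}
Let $G$ act on a pro-$p$ tree $T$.
\begin{enumerate}
\item[(i)] If the action is free, then $G$ is free pro-$p$.
\item[(ii)] If $N$ is a normal subgroup generated by elliptic elements, then $N\bs T$ is a pro-$p$ tree. The group $G/\widetilde G$ acts freely on $\widetilde G\bs T$.
\item[(iii)] A hyperbolic element generates a subgroup that acts freely.
\item[(iv)] If $G$ is finitely generated and the edge stabilizers are trivial, then $G$ is the free pro-$p$ product of a free pro-$p$ group and of representatives of the finitely many conjugacy classes of non-trivial vertex stabilizers.
\end{enumerate}
\end{proposition}

\subsection{Free pro-$p$ products and splittings}

For a group $N$ and a profinite space $X$, the free pro-$p$ product $\coprod_{x\in X}N$ is the inverse limit of the finite free products indexed by the finite quotients of $X$. Its homomorphisms to a group $G$ are the continuous maps $X\times N\to G$ that are homomorphisms in the second variable. Passing to the limit in the formula for finite free products gives
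\begin{equation}\label{hprod}
H_n\Big(\coprod_{x\in X}N,\ \F\Big)=\F[[X]]\otimes H_n(N,\F),\qquad n\ge1.
\end{equation}

A finite graph of groups is \emph{proper} if its vertex groups embed in its fundamental pro-$p$ group $G$. The cosets of the vertex and edge groups then form the \emph{standard pro-$p$ tree} of $G$; see \cite[Chapter 6]{Ri}. A \emph{$\Z_p$-splitting} is a non-trivial proper splitting with one edge, whose edge group is $\Z_p$. Two of them are \emph{hyperbolic-hyperbolic} if a generator of each edge group is hyperbolic in the standard tree of the other splitting.

\subsection{Homology}

For a right module $M$ put $H_n(G,M)=\Tor_n^G(M,\F)$. For a left module $D$ put $H_n(G,D)=\Tor^G_n(\F,D)$ and $D_G=H_0(G,D)$. We abbreviate $H_n(G,\F)$ to $H_n(G)$. We use Shapiro's lemma and the following standard facts (see \cite{NSW}).
\begin{itemize}
\item Homology commutes with inverse limits of modules and of groups.
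\item Projective modules restrict to projective modules. If $G$ acts freely on a profinite space $X$, then $\F[[X]]$ is projective.
\item A homomorphism of pro-$p$ groups that is bijective on $H_1$ and surjective on $H_2$ is an isomorphism.
\item If $F$ is free with finite basis $\{x_\alpha\}$, then $\F[[F]]$ is the algebra of non-commutative power series in the $x_\alpha-1$. These elements are a basis of the augmentation ideal $I$ as a left module, and $H_1(F,M)=\ker(M\otimes_FI\to M)$.
\end{itemize}

For a non-empty profinite $G$-space $X$, let $\Delta(X)$ be the kernel of the augmentation $\F[[X]]\to\F$. If $X=\bigsqcup_iG/S_i$ and $\Delta=\Delta(X)$, there is a long exact sequence
\begin{equation}\label{les}
\dots\to\Tor_n^G(M,\Delta)\to\bigoplus_iH_n(S_i,M)\to H_n(G,M)\to\Tor^G_{n-1}(M,\Delta)\to\dots
\end{equation}
The group $\Tor_{n-1}^G(M,\Delta)$ is the $n$-th relative homology of the pair $(G,\cS)$ in the sense of \cite{Wi}.

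\subsection{Normalizer}

\begin{proposition}[{\cite[Proposition 8.2]{CZ}}]\label{norm}
Let $G$ act on a pro-$p$ tree and let $Z$ be a non-trivial procyclic subgroup acting freely. Then $N_G(Z)$ has a normal subgroup that fixes an edge, with quotient $\Z_p$ or the infinite dihedral pro-$2$ group.
\end{proposition}

If no non-trivial element fixes two edges, this normal subgroup is trivial, because it also fixes the $Z$-translates of the edge.

\section{Test modules}\label{test}

In this section $\cS=\{S_i\}$ is a non-empty finite family of subgroups of $G$, $X=\bigsqcup_iG/S_i$ and $\Delta=\Delta(X)$.

\begin{definition}
Suppose that $\Delta$ has projective dimension at most $1$. A \emph{test module} for $\cS$ is a right $G$-module $A\ne0$ such that $\Tor_1^G(A,\Delta)=0$ and each $S_i$ acts on $A$ through a finite quotient. When we say that $\cS$ has a test module, the condition on $\Delta$ is included.
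\end{definition}

The filtration argument in the next lemma is of the kind used by Strebel \cite{St}.

\begin{lemma}\label{dev}
Let $D$ be a left $G$-module of projective dimension at most $1$, and let $A$ be a right module with $\Tor_1^G(A,D)=0$.
\begin{enumerate}
\item[(i)] $\Tor_1^L(A,D)=0$ for every subgroup $L$ of $G$.
\item[(ii)] If $A\ne0$ and a normal subgroup $K$ acts trivially on $A$, then $\Tor_1^G(\F[[G/K]],D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a right module $M$ give $A\otimes M$ the diagonal action. If $M$ is finite, its composition factors are trivial, so $A\otimes M$ has a finite filtration with quotients $A$. Hence $\Tor_1^G(A\otimes M,D)=0$. By taking inverse limits, this holds for every $M$.

Part (i) follows from Shapiro's lemma, since $A\otimes_L\F[[G]]\cong A\otimes\F[[L\bs G]]$.

For (ii), the map $a\otimes g\mapsto ag\otimes g$ is an isomorphism from $A\otimes\F[[G/K]]$, with the action on the second factor only, to the same space with the diagonal action. Since $A\neq 0$, the latter module therefore contains $\F[[G/K]]$. The functor $\Tor^G_1(-,D)$ is left exact, and (ii) follows.
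\end{proof}

\begin{proposition}\label{fill}
Let $A$ be a test module for $\cS$, and let $S_i^0$ be the kernel of the action of $S_i$ on $A$. Then $\cS$ has the Dehn filling property with these $S_i^0$. Moreover, let $\bar G=G/K$ be a deep filling, and put $\bar\Lambda=\F[[\bar G]]$, $\bar X=K\bs X$ and $\bar\Delta=\Delta(\bar X)$. Then:
\begin{enumerate}
\item[(i)] $\Tor_1^G(\bar\Lambda,\Delta)=0$, and $\bigoplus_iH_1(S_i,\bar\Lambda)\to H_1(K)$ is bijective;
\item[(ii)] $\bar\Delta=\bar\Lambda\otimes_G\Delta$ has projective dimension at most $1$ over $\bar G$, and $\Tor^G_n(M,\Delta)=\Tor_n^{\bar G}(M,\bar\Delta)$ for all $\bar G$-modules $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $K$ acts trivially on $A$, so $\Tor_1^G(\bar\Lambda,\Delta)=0$ by Lemma \ref{dev}. We have $H_n(G,\bar\Lambda)=H_n(K)$ and $H_n(S_i,\bar\Lambda)=\bar\Lambda\otimes_{S_i}H_n(K\cap S_i)$. By \eqref{les}, the natural map
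$$\varphi_n:\ \bigoplus_i\bar\Lambda\otimes_{S_i}H_n(K\cap S_i)\longrightarrow H_n(K)$$
is injective for $n=1$ and surjective for $n=2$.

The images of the $N_i$ generate $H_1(K)$ as a $\bar G$-module. Hence $\varphi_1$ is bijective, and its source is generated by the images of the $H_1(N_i)$. As $\bar\Lambda$ is a non-zero free module over $\F[[S_i/(K\cap S_i)]]$, the map $H_1(N_i)\to H_1(K\cap S_i)$ is onto. Thus $N_i=K\cap S_i$. This proves (a) and (i).

The maps $(x,y)\mapsto\sigma_i(x)y\sigma_i(x)^{-1}$ define a homomorphism $\coprod_i\coprod_{x\in G/KS_i}N_i\to K$. The section $\sigma_i$ identifies $\bar\Lambda\otimes_{S_i}H_n(N_i)$ with $\F[[G/KS_i]]\otimes H_n(N_i)$. So by \eqref{hprod} this homomorphism induces $\varphi_n$ on $H_n$. It is therefore an isomorphism, which is (b).

Since $\varphi_1$ is onto, \eqref{les} gives $\bar\Lambda\otimes_G\Delta=\bar\Delta$. By (i), applying $\bar\Lambda\otimes_G-$ to a projective resolution of $\Delta$ of length $1$ gives a projective resolution of $\bar\Delta$. This proves (ii).
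\end{proof}

The fixed point argument below is due to Serre in the abstract case (see \cite{Hu}).

\begin{proposition}\label{torsion}
In the situation of Proposition \ref{fill}, statements (i)--(iii) of Theorem \ref{cons} hold. Moreover, every subgroup of order $p$ of $\bar G$ fixes exactly one point of $\bar X$.
\end{proposition}

\begin{proof}
Statement (i) follows from \eqref{les} for $\bar G$, since $\bar\Delta$ has projective dimension at most $1$.

Let $Z$ have order $p$. For the same reason $H_3(Z,\F[[\bar X]])\cong H_3(Z)=\F$. On the other hand $H_3(Z,\F[[\bar X]])=\F[[\bar X^Z]]$: this is clear for finite $Z$-sets, and it passes to inverse limits. So $\bar X^Z$ is a single point.

A non-trivial finite subgroup has a central subgroup $Z$ of order $p$, and so it fixes the point $\bar X^Z$. This gives (ii). For (iii), take an open normal subgroup whose intersection with each $\bar S_i$ is torsion free. It is torsion free by (ii).
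\end{proof}

Adding or deleting copies of the trivial subgroup affects neither Definition \ref{def} nor Theorem \ref{cons}. So to prove Theorems \ref{main}, \ref{graphs} and \ref{cons} it suffices to find test modules, and we may add trivial subgroups to the families.

\section{Fillings of free pro-$p$ products}\label{free}

We fix the notation of Theorem \ref{main}. Write $G$ as the fundamental group of a graph of groups with trivial edge groups and vertex groups $1,G_1,\dots,G_m$, and let $T$ be its standard tree. Then $\Omega=\F[[E(T)]]=\Delta(V(T))$ is a projective module. The $P_i$ act freely on $T$, so they are free pro-$p$. Put $Y=\bigsqcup_iG/P_i$. Malnormality says that $G_x\cap G_y=1$ for distinct $x,y\in Y$.

Let $W$ be an open subgroup of $G$ and let $Z\subseteq Y$ be a union of $W$-orbits. The exact sequence
$$0\to\Omega\to\Delta(V(T)\sqcup Z)\to\F[[Z]]\to0$$
shows that the middle term has projective dimension at most $1$ over $W$. Comparing it with \eqref{tree}, we see that $\Tor_1^W(M,\Delta(V(T)\sqcup Z))$ is the kernel of the composite
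\begin{equation}\label{theta}
\Tor_1^W(M,\F[[Z]])=\bigoplus_{Wy\subseteq Z}H_1(W_y,M)\longrightarrow H_1(W,M)\longrightarrow M\otimes_W\Omega,
\end{equation}
where the last map is the connecting homomorphism of \eqref{tree}.

\subsection{Separating the conjugates}

We call $(W,Z)$ \emph{independent} if \eqref{theta} is injective for $M=\F$. This is preserved when we translate the pair by an element of $G$, and when we replace $Z$ by a smaller union of orbits. By Lemma \ref{dev}(i) it is also preserved when we replace $W$ by an open subgroup. The next lemma is a relative form of the pro-$p$ version of M.~Hall's theorem \cite{Lu}.

\begin{lemma}\label{hall}
Let $(W,Z)$ be independent and let $y\in Y\setminus Z$. Then there is an open subgroup $W'$ with $W_y\le W'\le W$ such that $(W',Z\cup W'y)$ is independent.
\end{lemma}

\begin{proof}
Put $L=W_y$. This group is finitely generated and acts freely on $Z$ and on $T$. For an open $W'$ between $L$ and $W$, let $Q(W')\le H_1(L)$ consist of the classes whose image in $\Omega_{W'}$ lies in the image of $H_1(W',\F[[Z]])$. These finite subspaces decrease with $W'$.

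Let $\alpha$ belong to all of them. By compactness, the image of $\alpha$ in $\Omega_L=\varprojlim\Omega_{W'}$ comes from
$$\varprojlim H_1(W',\F[[Z]])=H_1(L,\F[[Z]])=0.$$
The map $H_1(L)\to\Omega_L$ is injective, because $H_1(L,\F[[V(T)]])=0$. So $\alpha=0$. Hence $Q(W')=0$ for some $W'$. As $(W',Z)$ is independent and $W'_y=L$, this $W'$ is as required.
\end{proof}

\begin{proposition}\label{sep}
There is an open normal subgroup $U$ of $G$ such that $(U,Ux\cup Uy)$ is independent for all $x,y\in Y$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{hall} to $(G,\emptyset)$ and to one point of each $G$-orbit in $Y$. Let $U_0$ be an open normal subgroup contained in the resulting groups. Then $(U_0,U_0y)$ is independent for every $y\in Y$.

Choose representatives of the $U_0$-orbits in $Y$. For distinct representatives $x,y$, the lemma gives an open $W_{xy}\le U_0$ such that $(W_{xy},U_0y\cup W_{xy}x)$ is independent. Let $U\le U_0$ be an open normal subgroup of $G$ contained in all $W_{xy}$.

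If two points lie in the same $U_0$-orbit, the claim follows from the choice of $U_0$. Otherwise we translate them by an element of $U_0$ so that the first is a representative $x$. The second then lies in $U_0y$ for a representative $y\ne x$, and the claim follows from the choice of $W_{xy}$.
\end{proof}

Fix such a $U$, and let $L_1,\dots,L_s$ be the stabilizers in $U$ of representatives of the $U$-orbits in $Y$. The group $\Phi=U/\widetilde U$ is free of finite rank and acts freely on the pro-$p$ tree $\widetilde U\bs T$. For a $\Phi$-module $M$, the last map in \eqref{theta} for $W=U$ factors as
$$H_1(U,M)\longrightarrow H_1(\Phi,M)\longrightarrow M\otimes_\Phi\F[[\widetilde U\bs E(T)]]=M\otimes_U\Omega,$$
and the second arrow is injective. Therefore
\begin{equation}\label{kappa}
\Tor_1^U\big(M,\Delta(V(T)\sqcup Y)\big)=\ker\Big(\bigoplus_jH_1(L_j,M)\to H_1(\Phi,M)\Big).
\end{equation}
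The same factorization and Proposition \ref{sep} show that the $H_1(L_j)$ embed in $V=H_1(\Phi)$ as subspaces $V_j$ with $V_i\cap V_j=0$ for $i\ne j$. In general the sum of all the $V_j$ is not direct.

\subsection{A graded algebra}

Let $R=\bigoplus_{m\geq 0} V^m$ be the tensor algebra of $V$, and put $n=\max\{s,2\}$. Let $\fa$ be the ideal generated by $V_1^n,\dots,V_s^n$, and let $B=R/\fa$. We identify $RV/\fa V$ with $B\otimes V$. Note that
\begin{equation}\label{a}
\fa=\sum_jRV_j^n+\fa V.
\end{equation}

\begin{lemma}\label{graded}
\begin{enumerate}
\item[(i)] The kernels of the multiplication maps $B\otimes V_j\to B$ are linearly independent subspaces of $B\otimes V$.
\item[(ii)] If $\omega_j\in RV_j^n$ and $\sum_j\omega_j\in\fa V$, then $\omega_j\in RV_j^{n+1}+\fa V_j^n$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove that, for every numbering of the subspaces $V_j$, both sums
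$$(\ast)\quad\sum_{j=1}^sBV_j^{\,j}\subseteq B,\qquad\qquad(\ast\ast)\quad\sum_{j=1}^sBV_j^{\,j-1}\otimes V_j\subseteq B\otimes V$$
are direct. We use induction on the degree. In degree $0$ there is nothing to prove. Assume that $(\ast)$ is direct in degree $m-1$ for all numberings.

Suppose $\sum y_j=0$ in degree $m$, with $y_j\in BV_j^{j-1}\otimes V_j$. Project to $B\otimes(V/V_1)$; this kills $y_1$. The subspaces $BV_j^{j-1}$, $j\ge2$, are independent in degree $m-1$, by $(\ast)$ for the numbering $V_2,\dots,V_s,V_1$. So each $y_j$ has zero projection. For $j\geq 2$ the space $V_j$ embeds in $V/V_1$, so $y_j=0$. Hence $y_1=0$ too, and $(\ast\ast)$ is direct in degree $m$.

Now suppose $\sum x_j\in\fa$ in degree $m$, with $x_j\in RV_j^j$. By \eqref{a} there are $\omega_j\in RV_j^n\subseteq RV_j^j$ with $\sum(x_j-\omega_j)\in\fa V$. By $(\ast\ast)$ each $x_j-\omega_j$ lies in $\fa V$, so $x_j\in\fa$. Thus $(\ast)$ is direct in degree $m$, and the induction is complete.

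Next let $x\in RV_j\cap\fa$. By \eqref{a}, $x-\sum_i\omega_i\in\fa V$ for some $\omega_i\in RV_i^n$. Using $(\ast\ast)$ with $V_j$ numbered first, we get $x-\omega_j\in\fa V\cap RV_j=\fa V_j$. This is the case $h=1$ of
\begin{equation}\label{h}
RV_j^h\cap\fa=RV_j^n+\fa V_j^h,\qquad1\le h\le n.
\end{equation}
The general case follows by induction on $h$, from the case $h=1$ and the equality $RV_j^h\cap\fa V_j=(RV_j^{h-1}\cap\fa)V_j$.

By \eqref{h} with $h=1$, the kernel of $B\otimes V_j\to B$ is $BV_j^{n-1}\otimes V_j$. So (i) follows from $(\ast\ast)$. In (ii), the directness of $(\ast\ast)$ gives $\omega_j\in RV_j^n\cap\fa V=(RV_j^{n-1}\cap\fa)V_j$, and we apply \eqref{h} with $h=n-1$.
\end{proof}

\subsection{The test module}

Let $\Lambda=\F[[\Phi]]$, with augmentation ideal $I$, so that $\bigoplus I^m/I^{m+1}=R$. Let $\tilde V\subset I$ be the span of the elements $x-1$, for $x$ in a basis of $\Phi$. Let $\tilde V_j\subset I$ be the span of the images of the $x-1$, for $x$ in a basis of $L_j$. These spaces map isomorphically onto $V$ and $V_j$. Let $\fA$ be the closed ideal of $\Lambda$ generated by the $\tilde V_j^n$, and put $A=\Lambda/\fA$.

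We lift Lemma \ref{graded} to $A$ in the manner of \cite{La,An}.

\begin{lemma}\label{lift}
The graded algebra of $A$ with respect to the powers of $I$ is $B$.
\end{lemma}

\begin{proof}
Let $J_m\subset I^m$ be the sum of the spaces $\tilde V^a\tilde V_j^n\tilde V^b$ with $a+n+b=m$. Its image in $I^m/I^{m+1}$ is the component $\fa_m$ of $\fa$. Let $\fA_m$ be the closure of $\sum_{l\ge m}J_l$. Then $\fA_0=\fA$, $\fA_m=J_m+\fA_{m+1}$ and $I\fA_m+\fA_mI\subseteq\fA_{m+1}$. We prove by induction on $m$ that
$$J_m\cap I^{m+1}\subseteq\fA_{m+1}.$$
This implies $\fA\cap I^m=\fA_m$ for all $m$, and hence the lemma.

For $m<n$ we have $J_m=0$. Let $m\ge n$ and $x\in J_m\cap I^{m+1}$. Write $x=\sum_j\omega_j+y$, with $\omega_j\in\tilde V^{m-n}\tilde V_j^n$ and $y\in J_{m-1}\tilde V$. The terms of degree $m$ cancel. So, by Lemma \ref{graded}(ii), $\omega_j$ is congruent modulo $I^{m+1}$ to some
$$\omega_j'\in\tilde V^{m-n-1}\tilde V_j^{n+1}+J_{m-n}\tilde V_j^n\subseteq\fA_{m-1}I,$$
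where $\omega_j'=0$ if $m=n$.

Both $\omega_j$ and $\omega_j'$ lie in $I^{m-n}\tilde V_j^n$. The monomials spanning $\tilde V_j^n$ have linearly independent initial forms, so $\omega_j-\omega_j'\in I^{m-n+1}\tilde V_j^n\subseteq\fA_{m+1}$. Therefore
$$x\in\fA_{m-1}I+\fA_{m+1}=J_{m-1}\tilde V+\fA_{m+1}.$$
Write $x\equiv\sum_\alpha y_\alpha\xi_\alpha$ modulo $\fA_{m+1}$, where $\{\xi_\alpha\}$ is a basis of $\tilde V$ and $y_\alpha\in J_{m-1}$. Since $x\in I^{m+1}$, all $y_\alpha$ lie in $I^m$. By induction they lie in $\fA_m$, and so $x\in\fA_{m+1}$.
\end{proof}

\begin{theorem}\label{testfree}
The family $\{1,G_1,\dots,G_m,P_1,\dots,P_r\}$ has a test module. In particular Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
The $G$-space of this family is $V(T)\sqcup Y$, and we have seen that $\Delta=\Delta(V(T)\sqcup Y)$ has projective dimension at most $1$. Regard $A\neq 0$ as a right $U$-module.

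An element of $H_1(L_j,A)$ is an element $z_j\in A\otimes\tilde V_j$ that multiplies out to $0$ in $A$. Suppose that $(z_j)$ is a non-zero element of the kernel in \eqref{kappa}. Let $l$ be maximal such that all coefficients of all $z_j$ lie in the image of $I^l$. By Lemma \ref{lift} the $z_j$ have initial forms $\bar z_j\in B_l\otimes V_j$, not all zero. Each $\bar z_j$ lies in the kernel of $B\otimes V_j\to B$, and $\sum\bar z_j=0$ in $B\otimes V$. This contradicts Lemma \ref{graded}(i). Thus $\Tor_1^U(A,\Delta)=0$.

The $n$-th power of the augmentation ideal of $L_j$ maps to zero in $A$, so $L_j$ acts on $A$ through a finite quotient. Vertex stabilizers in $U$ act trivially. Hence $U_x$ acts through a finite quotient for every $x\in V(T)\sqcup Y$. Since $U$ is open and normal, every $G_x$ acts through a finite quotient on the induced module $A\otimes_U\F[[G]]$. By Shapiro's lemma this is a test module, and Proposition \ref{fill} applies.
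\end{proof}

\begin{remark}\label{sharp}
In a torsion free group malnormality is necessary. Suppose that $S_i\cap gS_jg^{-1}\ne1$, where $i\ne j$ or $g\notin S_i$. Take $N_l=S_l\cap W$ for a small open normal subgroup $W$, with $g\notin WS_i$ if $i=j$. For suitable sections, $N_i$ and $gN_jg^{-1}$ would be distinct free factors in Definition \ref{def}(b). But they have non-trivial intersection.
\end{remark}

\section{Fillings of splittings}\label{split}

In this section $G$ is the fundamental group of a proper finite graph of finitely generated pro-$p$ groups, and $T$ is its standard tree.

\subsection{Elliptic subgroups}

\begin{proposition}\label{comb}
Suppose that each vertex group $G_v$ has a family $\cS_v$ with a test module, and that $\cS_v$ contains the incident edge groups, with one member for each end of an edge at $v$. Let $\cS$ be the union of the $\cS_v$, in which the two members coming from each edge are identified. Then $\cS$ has a test module.
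\end{proposition}

\begin{proof}
Let $X$ and $X_v$ be the spaces of cosets of $\cS$ and $\cS_v$. Each edge of $T$ is a point of $X$ and occurs twice in $\bigsqcup_vG\times_{G_v}X_v$. This gives an exact sequence
$$0\to\F[[E(T)]]\to\bigoplus_v\F[[G\times_{G_v}X_v]]\to\F[[X]]\to0.$$
It maps onto \eqref{tree}, by the identity on the first term. Taking kernels, we get
\begin{equation}\label{exc}
\Delta(X)\cong\bigoplus_v\F[[G]]\otimes_{G_v}\Delta(X_v).
\end{equation}
In particular $\Delta(X)$ has projective dimension at most $1$.

Choose an open normal subgroup $U$ of $G$ such that the groups $U\cap S$, $S\in\cS_v$, define a deep filling $\bar G_v$ of $G_v$, as in Proposition \ref{fill}, for every $v$. Let $\bar G$ be the quotient of $G$ by the normal closure of all $U\cap S$. It is the fundamental pro-$p$ group of a graph of groups with vertex groups $\bar G_v$ and finite edge groups $G_e/(U\cap G_e)$.

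We claim that the $\bar G_v$ embed in $\bar G$. Take open normal subgroups $W_v$ of $\bar G_v$ contained in the kernels of the maps $\bar G_v\to G/U$. Let $\Pi$ be the abstract fundamental group of the graph of finite groups with vertex groups $\bar G_v/W_v$ and the same edge groups. The map $\Pi\to G/U$ is injective on edge groups. Its kernel is therefore a free product of finitely many finite $p$-groups and a free group of finite rank, and so is residually $p$. The kernel has $p$-power index, so $\Pi$ is residually $p$. Every finite $p$-quotient of $\Pi$ is a quotient of $\bar G$. As the $W_v$ are arbitrarily small, the claim follows.

Hence $\F[[\bar G]]$ is projective over each $\F[[\bar G_v]]$. By \eqref{exc} and Proposition \ref{fill}(i), $\Tor_1^G(\F[[\bar G]],\Delta(X))=0$. So $\F[[\bar G]]$ is a test module.
\end{proof}

\subsection{Hyperbolic subgroups}

To treat hyperbolic subgroups we fill the edge groups first, as one does for abstract hierarchies \cite{AGM}.

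\begin{proposition}\label{hyp}
Let $\cS$ be as in Proposition \ref{comb}, and let $P_1,\dots,P_r$ be a malnormal family of subgroups generated by hyperbolic elements $c_1,\dots,c_r$. Then $\cS\cup\{P_1,\dots,P_r\}$ has a test module.
\end{proposition}

\begin{proof}
Let $U$ be an open normal subgroup of $G$, so small that the groups $U\cap S$, $S\in\cS$, define a deep filling $G_0=G/K_0$ as in Proposition \ref{fill}. Note that $K_0\le U$. The group $G_0$ acts on the pro-$p$ tree $T_0=K_0\bs T$ with finite edge stabilizers. The edges of $T_0$ are points of $X_0=K_0\bs X$. So, by Proposition \ref{torsion}, no non-trivial element of $G_0$ fixes two edges. We denote images in $G_0$ by a bar.

\medskip
{\bf Step 1.} \emph{For small $U$, the $\bar P_i$ act freely on $T_0$ and form a malnormal family in $G_0$.}

By malnormality, $c_i$ is not a $p$-th power, is not conjugate to $c_i^{-1}$, and is not conjugate to a generator of $P_j$ for $j\ne i$. It also fixes no vertex of $T$. By compactness, these four statements hold for $\bar c_i$ in $G_0$ and $T_0$ once $U$ is small enough. In particular $\bar P_i\cong P_i$ acts freely on $T_0$.

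Suppose $Z=\bar P_i\cap g\bar P_jg^{-1}\ne1$. By Proposition \ref{norm}, $N_{G_0}(Z)$ is procyclic or infinite dihedral. It contains $\bar P_i$ and $g\bar P_jg^{-1}$. Their generators are not $p$-th powers, so both groups equal its maximal infinite procyclic subgroup. Thus $i=j$, and $g$ normalizes $\bar P_i$. The group $N_{G_0}(\bar P_i)$ is again procyclic or dihedral. It is not dihedral, because no element inverts $\bar c_i$. So it equals $\bar P_i$, and $g\in\bar P_i$.

\medskip
{\bf Step 2.} \emph{Filling the $\bar P_i$.}

Fix such a $U$. The group $\bar U=U/K_0$ acts on $T_0$ with trivial edge stabilizers, so Proposition \ref{facts}(iv) applies to it. The groups $\bar U\cap g\bar P_ig^{-1}$, for $g\in\bar U\bs G_0/\bar P_i$, form a malnormal family in $\bar U$ and act freely on $T_0$. Apply Theorem \ref{testfree} and Proposition \ref{fill} to $\bar U$, filling the vertex stabilizers trivially.

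For large $k$ we obtain the following. The normal closure $K_1\le\bar U$ of the $\bar c_i^{\,p^k}$ in $G_0$ acts freely on $T_0$, and so is free pro-$p$. Moreover, with $A=\F[[G_0/K_1]]$, the map
\begin{equation}\label{inj}
\bigoplus_iH_1(P_i,A)=\bigoplus_iH_1(\bar P_i,A)\longrightarrow H_1(G_0,A)=H_1(K_1)
\end{equation}
is injective; here we use Shapiro's lemma to pass from $\bar U$ to $G_0$. The members of $\cS$ are elliptic, so $K_1$ also acts freely on $X_0$.

\medskip
{\bf Step 3.} \emph{$A$ is a test module.}

Each member of $\cS$, and each $P_i$, acts on $A$ through a finite quotient. Put $X'=X\sqcup\bigsqcup_iG/P_i$. The exact sequence
$$0\to\Delta(X)\to\Delta(X')\to\bigoplus_i\F[[G/P_i]]\to0$$
shows that $\Delta(X')$ has projective dimension at most $1$. By Proposition \ref{fill}(ii),
$$\Tor_n^G(A,\Delta(X))=H_n(K_1,\Delta(X_0)).$$
For $n=1$ this is $H_2(K_1)=0$, since $\F[[X_0]]$ is projective over $K_1$. Hence $\Tor_1^G(A,\Delta(X'))$ is the kernel of the connecting map $\bigoplus_iH_1(P_i,A)\to\Delta(X_0)_{K_1}$. Up to sign, this map is \eqref{inj} followed by the connecting map $H_1(K_1)\to\Delta(X_0)_{K_1}$. The latter is injective, because $H_1(K_1,\F[[X_0]])=0$. So $\Tor_1^G(A,\Delta(X'))=0$.
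\end{proof}

\begin{proof}[Proof of Theorems \ref{graphs} and \ref{cons}]
Conjugate each elliptic $P_i$ into one vertex group. Let $\cS_v$ consist of the trivial subgroup, the $G_{v,j}$, the incident edge groups and the $P_i$ assigned to $v$. It has a test module by Theorem \ref{testfree}. Propositions \ref{comb} and \ref{hyp} give a test module for the whole family, and Proposition \ref{fill} proves Theorem \ref{graphs}. For both families, Theorem \ref{cons} follows from Proposition \ref{torsion}.
\end{proof}

\subsection{Hyperbolic-hyperbolic $\Z_p$-splittings}

\begin{proof}[Proof of Corollary \ref{hh}]
Let $T_1,T_2$ be the standard trees of the two splittings. The vertex groups of the first splitting are finitely generated, by the Mayer--Vietoris sequence. Since $C_2$ acts freely on $T_1$, they meet the conjugates of $C_2$ trivially. So they act on $T_2$ with trivial edge stabilizers.

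By Proposition \ref{facts}(iv), each of these vertex groups is a free product of a free group and of subgroups that are elliptic in $T_2$. The conjugates of $C_1$ act freely on $T_2$, so they meet the conjugates of these subgroups trivially. The incident edge groups form a malnormal family, because $C_1$ is malnormal in $G$. Thus Theorem \ref{graphs} applies to the first splitting, with $r=1$ and $P_1=C_2$.
\end{proof}

\begin{remark}
Let $p>2$, and let $G$ be non-abelian and freely indecomposable. By \cite[Proposition 1.3 and Theorem 1.4]{BZ}, the normalizer of every non-trivial subgroup of $C_i$ is procyclic. So the hypothesis of Corollary \ref{hh} holds as soon as the generators of $C_1$ and $C_2$ are not $p$-th powers in $G$.
\end{remark}

\section{Powers of relators}\label{coh}

We keep the notation of Theorem \ref{powers}, with $r\geq 1$. Subgroups of $F$ are free, so centralizers of non-trivial elements are procyclic and self-normalizing. Hence the groups $P_i=\langle c_i\rangle$ form a malnormal family. Parts (i) and (ii) of Theorem \ref{powers} now follow from Theorems \ref{main} and \ref{cons}.

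As in \cite{JL}, coherence will come from the vanishing of a second homology group. For this we need test modules of linear growth. They are filtered deformations of point modules \cite{ATV}.

We use Section \ref{free} with $G=F$. Now $\Phi=U$ and $L_j=\langle u_j\rangle$. The images $X_1,\dots,X_s\in V=H_1(U)$ of the $u_j$ are non-zero and pairwise non-proportional. Let $\Delta=\Delta(V(T)\sqcup Y)$.

Let $\Bbbk$ be a finite field of characteristic $p$ with more than $s$ elements. Then we can choose $\lambda_t\in\Hom(V,\Bbbk)$, for $t\in\Z/s\Z$, such that
$$\lambda_t(X_j)=0\iff t\equiv j\pmod s.$$

Let $M=\prod_{t\ge0}\Bbbk e_t$ and $M_l=\prod_{t\ge l}\Bbbk e_t$. Let $\fn^m$ be the set of matrices over $\Bbbk$, indexed by the non-negative integers, whose $(t,t')$ entry vanishes for $t'<t+m$. The pro-$p$ group $1+\fn^1$ acts on $M$ on the right. Let $\cM$ be the set of homomorphisms $\rho:U\to1+\fn^1$ such that
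\begin{itemize}
\item for some $t_0\in\Z/s\Z$, the $(t,t+1)$ entry of $\rho(u)$ is $\lambda_{t+t_0}(u)$ for all $t$ and $u$;
\item $(\rho(u_j)-1)^s=0$ for all $j$.
\end{itemize}
We view the elements of $\cM$ as $U$-module structures on $M$. The set $\cM$ is compact. If $M$ belongs to $\cM$, then so does each submodule $M_l$, after renumbering its basis.

\begin{lemma}\label{point}
The set $\cM$ is non-empty, and $\Tor_1^U(M,\Delta)=0$ for every $M$ in $\cM$.
\end{lemma}

\begin{proof}
Let $D_j$ be the matrix with entries $\lambda_t(X_j)$ at $(t,t+1)$ and zeros elsewhere. Then $D_j^s=0$. We construct $\rho$, with $t_0=0$, and elements $g_j\in1+\fn^1$ such that
$$\rho(u_j)=g_j^{-1}(1+D_j)g_j\qquad(j=1,\dots,s).$$
Since $U$ is free, we can prescribe $\rho$ on a basis. With $g_j=1$ the equations hold modulo $\fn^2$. Suppose that they hold modulo $\fn^m$, $m\ge2$, and let $\varepsilon_{j,t}$ be the $(t,t+m)$ entry of $\rho(u_j)-g_j^{-1}(1+D_j)g_j$.

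For each basis element $x$ of $U$, add $\delta_t(x)$ to the $(t,t+m)$ entry of $\rho(x)$, where $\delta_t\in\Hom(V,\Bbbk)$. Also multiply $g_j$ on the right by $1+\Gamma_j$, where $\Gamma_j$ has entries $\gamma_{j,t}$ at $(t,t+m-1)$ and zeros elsewhere. The equations then hold modulo $\fn^{m+1}$ provided that
$$\varepsilon_{j,t}+\delta_t(X_j)-\lambda_t(X_j)\,\gamma_{j,t+1}+\lambda_{t+m-1}(X_j)\,\gamma_{j,t}=0\qquad\text{for all }j,t.$$

We solve this system by recursion on $t$, starting from $\gamma_{j,0}=0$. For the unique $j$ with $\lambda_t(X_j)=0$, we satisfy the equation by the choice of $\delta_t$ and put $\gamma_{j,t+1}=0$. For every other $j$ we solve for $\gamma_{j,t+1}$. The corrections converge as $m\to\infty$, so $\cM\ne\emptyset$.

For the second claim we use \eqref{kappa}. An element of $\bigoplus_j H_1(L_j,M)$ is a tuple $(m_j)$ with $m_j(u_j-1)=0$. Suppose it is non-zero, and let $t$ be the least index such that some $m_j$ has non-zero $e_t$-coordinate. For such a $j$ we have $\lambda_{t+t_0}(X_j)=0$, so $j$ is unique. The image $\sum_j m_j\otimes(u_j-1)$ therefore has as initial form a non-zero multiple of $e_t\otimes X_j$, and so it is non-zero.
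\end{proof}

\begin{lemma}\label{rank}
Let $\Psi$ be a $(d+1)\times d$ matrix over $\F[[U]]$. Then, for some $M$ in $\cM$, the map $M^{d+1}\to M^d$, $v\mapsto v\Psi$, is not injective.
\end{lemma}

\begin{proof}
Take any $M$ in $\cM$. For $N\ge1$ put $l=N(d+1)$. The map $(M/M_l)^{d+1}\to(M/M_l)^d$ has kernel of dimension at least $l$. This exceeds the dimension $(N-1)(d+1)$ of $(M_{l-N+1}/M_l)^{d+1}$. So there are $t\le l-N$ and $v\in M_t^{d+1}\setminus M_{t+1}^{d+1}$ with $v\Psi\in M_{t+N}^d$.

Replacing $M$ by $M_t$, we get a structure $\rho_N\in\cM$ and a vector $v_N\notin M_1^{d+1}$ with $v_N\Psi\in M_N^d$. By compactness a subsequence of $(\rho_N,v_N)$ converges. The limit is a structure in $\cM$ together with a non-zero vector killed by $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}(iii)]
Take $k_0$ so large that $\bar F$ is a deep filling as in Proposition \ref{fill} and $p^{k_0}\ge s\,[F:U]$. Then $K\le U$, and $K$ acts trivially on all modules in $\cM$.

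Let $\bar F_0\le U/K$ be an open normal subgroup of $\bar F$ that meets the finite groups $\langle\bar c_i\rangle$ trivially. Let $L\le\bar F_0$, and let $L'\le U$ be its preimage. The group $L$ acts freely on $\bar X$, so $\F[[\bar X]]$ is projective over $L$. Since $\bar\Delta$ has projective dimension at most $1$, we get $\cd L\le2$. Moreover, for $M$ in $\cM$,
$$H_2(L,M)=\Tor_1^L(M,\bar\Delta)=\Tor_1^{L'}(M,\Delta)=0.$$
The second equality is Proposition \ref{fill}(ii) applied to the module induced from $M$ to $\bar F$. The third follows from Lemmas \ref{point} and \ref{dev}(i).

Suppose that $L$ is finitely generated, with $d=d(L)$. Its minimal resolution has the form
$$0\to Q\to\F[[L]]^d\to\F[[L]]\to\F\to0,$$
where $Q$ is free of rank $\dim H_2(L)$. We have shown that $M\otimes_LQ\to M^d$ is injective for all $M$ in $\cM$. If the rank of $Q$ exceeded $d$, a direct summand of rank $d+1$ would give a matrix over $\F[[L]]$ whose lift to $\F[[U]]$ contradicts Lemma \ref{rank}. Hence $\dim H_2(L)\le d(L)$, and $L$ is finitely presented.

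Finally, a finitely generated subgroup of $\bar F$ meets $\bar F_0$ in an open subgroup. That subgroup is finitely presented, and hence so is the original one.
\end{proof}

\end{document}
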